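# A one-step proof of the Li–Yau–Hamilton estimate on manifolds with boundary, and an elementary proof of the Yang–Mills curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulemotov extended Hamilton's matrix Harnack estimate to compact manifolds with totally geodesic boundary and used it to bound the curvature along the Yang–Mills heat flow. We prove both versions of his estimate by a single maximum principle argument. It uses no doubling, no Hopf lemma, and no prior gradient, Laplacian or heat kernel bound. We then prove his three Yang–Mills theorems together, using one explicit weight function and none of his geometric hypotheses.

## 1. Introduction

Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension $n\ge2$ with smooth, possibly empty, boundary. The outward unit normal is $\nu$.

### The Li–Yau–Hamilton estimate

Fix $\kappa>0$ and $v>0$ such that $\sec\ge-\kappa$, $|\nabla\mathrm{Ric}|\le\kappa$, and every ball of radius $r\le1$ has volume at least $vr^n$. Put
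$$A=4n^2\kappa(1+\kappa),\qquad B=3(1+A)^{n/2}/v .$$

**Theorem A.** *Let $\partial M$ be totally geodesic. Let $p>0$ be a smooth solution of $\partial_tp=\Delta p$ on $(0,\infty)\times M$ with $\partial_\nu p=0$.*

*(a) If $\int_Mp(t,\cdot)\le1$ for all $t$, then for $0<t\le1$,*
$$\nabla^2\log p\ \ge\ -\Big(\frac1{2t}+A\Big(1+\log\frac{B}{t^{n/2}p}\Big)\Big)g. \tag{1}$$

*(b) If $\sec\ge0$ and $\nabla\mathrm{Ric}=0$, then $\nabla^2\log p\ge-g/(2t)$ for all $t>0$.*

**Known proofs.** On closed manifolds this is Hamilton's theorem [H1]. His proof of (a) has three maximum principle stages: a gradient estimate (Theorem 1.1), an upper bound for $\Delta p$ (Lemma 4.1), and the matrix estimate (Theorem 4.3). Li and Zhang [LZ] replaced the logarithmic term by a term $C/t$, and Qin and Zhang [QZ] removed the dependence of $C$ on $\nabla\mathrm{Ric}$. Both refinements concern closed manifolds, and both use Hamilton's two preliminary estimates together with heat kernel bounds.

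The boundary case is due to Pulemotov [P, Theorems 2.1 and 2.6]. He proves (a) by applying Hamilton's theorem to the double of $M$. To make the double smooth, he also assumes that $(\nabla^k_{\nu,\dots,\nu}R)(\nu,\cdot,\nu,\cdot)=0$ on $\partial M$ for every odd $k$. He proves (b) separately, using a Hopf lemma for sections of vector bundles. I know of no simpler proof in the literature.

**What is new.** We prove a stronger inequality, which contains the extra term $\kappa t|\nabla\log p|^2$. By Bochner's formula this term produces a positive multiple of $t|\nabla^2\log p|^2$, which absorbs the curvature error. Both preliminary estimates then become unnecessary, and the bound $p\le Bt^{-n/2}$ is a consequence of the inequality. Boundary points are treated by the same second derivative test as interior points, and (b) is the limit $\kappa\to0$.

The proof includes the closed case, gives explicit constants, and does not need the hypothesis on $\nabla^kR$.

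### The Yang–Mills bounds

Let $\nabla(t)$, $0\le t<T$, be a smooth family of metric connections in a Euclidean vector bundle over $M$, with curvature $F$. Write $d$ and $d^*$ for the covariant exterior derivative and its formal adjoint. As in [P], assume that
$$\partial_t\nabla=-\tfrac12d^*F \tag{2}$$
and that one of the following conditions holds on $\partial M$:
$$\text{(abs)}\quad \iota_\nu F=0,\qquad\qquad\text{(rel)}\quad F_{\tan}=0,\quad(d^*F)_{\tan}=0 .$$
Let $E=\int_M|F(0)|^2$ be the initial energy.

**Theorem B.** *There are $\varepsilon,C>0$, depending only on $M$, such that*
$$\sup_M|F(t)|^2\le CEr^{-n/2}\qquad\text{whenever }\ 0<r\le\min\{t,1\}\ \text{ and }\ Er^{2-n/2}\le\varepsilon .$$

**Corollary C.** *There are $\theta,\xi>0$, depending only on $M$, such that the following hold for $0<t<T$.*

*(a) If $n=2$ or $3$, then $\sup_M|F(t)|^2\le\max\{E/t^2,\ \theta(1+E^3)E\}$.*

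*(b) If $n\ge4$ and $E\le\xi\min\{t,1\}^{n-4}$, then $\sup_M|F(t)|^2\le\max\{\sqrt E/t^2,\ \sqrt E\}$.*

Since $1+E^3\le720\exp\sqrt E$, this contains Theorems 3.1–3.3 of [P]. Those theorems require a convex boundary when $n\le4$, and a totally geodesic boundary with curvature restrictions when $n\ge5$. Their proofs adapt the probabilistic method of [ABT] and use the Neumann heat kernel. In dimension three, Charalambous and Gross [CG] also obtained pointwise bounds through that kernel.

Here $M$ is arbitrary, and the proof uses neither probability, the heat kernel, nor Theorem A. The supplementary results in Section 4 of [P] are not treated.

The only background we use is the Bianchi and Ricci identities, the Bochner and Weitzenböck formulas, and the divergence theorem.

## 2. Proof of Theorem A

Replacing $p(t)$ by $p(t+\delta)$ and letting $\delta\to0$ at the end, we may assume that $p$ is smooth and positive up to $t=0$. Put
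$$f=\log p,\qquad H=\nabla^2f,\qquad \mathcal L=\partial_t-\Delta-2\nabla_{\nabla f}.$$
Then $f_t=\Delta f+|\nabla f|^2$. Together with Bochner's formula this gives
$$\mathcal Lf=-|\nabla f|^2,\qquad \mathcal L|\nabla f|^2=-2|H|^2-2\,\mathrm{Ric}(\nabla f,\nabla f). \tag{3}$$

At a given point, let $e=e_1,\dots,e_n$ be an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_1\le\dots\le\lambda_n$. The Ricci identities give the standard formula (see [H1], [LZ])
$$\begin{aligned}(\mathcal LH)(e,e)={}&2\lambda_1^2+2\sum_{j}R(e,e_j,e_j,e)(\lambda_j-\lambda_1)+2R(e,\nabla f,\nabla f,e)\\&+(\nabla_{\nabla f}\mathrm{Ric})(e,e)-2(\nabla_e\mathrm{Ric})(e,\nabla f),\end{aligned}$$
where $R(e,e_j,e_j,e)$ is the sectional curvature for $j\ge2$. Since $0\le\lambda_j-\lambda_1\le2|H|$,
$$(\mathcal LH)(e,e)\ge2\lambda_1^2-\kappa\big(4n|H|+2|\nabla f|^2+3|\nabla f|\big). \tag{4}$$

The next identities also appear in the proof of [P, Theorem 2.6].

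**Lemma 1.** *On $\partial M$, for every $X$ tangent to $\partial M$,*
$$H(X,\nu)=0,\qquad\partial_\nu|\nabla f|^2=0,\qquad(\nabla_\nu H)(X,X)=0,\qquad(\nabla_\nu H)(\nu,\nu)=0 .$$

*Proof.* The field $\nu$ is parallel along $\partial M$, and $\nabla f$ is tangent to $\partial M$. Differentiating $\langle\nabla f,\nu\rangle=0$ along $\partial M$ gives $H(X,\nu)=0$. Hence $\partial_\nu|\nabla f|^2=2H(\nabla f,\nu)=0$.

Differentiating once more gives $(\nabla_XH)(\nu,X)=0$. By the Ricci identity,
$$(\nabla_\nu H)(X,X)=\langle R(\nu,X)\nabla f,X\rangle=\langle R(\nabla f,X)\nu,X\rangle=0,$$
again because $\nu$ is parallel along $\partial M$. Finally,
$$(\nabla_\nu H)(\nu,\nu)=\operatorname{tr}\nabla_\nu H=\partial_\nu\big(f_t-|\nabla f|^2\big)=0. \qquad\blacksquare$$

Now let $b=\max_{[0,1]\times M}t^{n/2}p$ and $N=4n(1+\kappa)$. For $0<t\le1$ define
$$w=n+\log\frac b{t^{n/2}p}\ \ge n,\qquad \varphi=\frac1{2t}+\kappa\big(Nw-t|\nabla f|^2\big).$$

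**Proposition 2.** *The tensor $Q=H+\varphi g$ is positive definite on $(0,1]\times M$.*

*Proof.* This is clear for small $t$. If it fails, then at a first time $t_0$ the tensor $Q$ has a unit null vector $e$ at some point $x_0$. This $e$ is an eigenvector of $H$ for the least eigenvalue $\lambda_1=-\varphi$. If $x_0\in\partial M$, the first identity of Lemma 1 lets us take $e$ either tangent or normal to $\partial M$. The other three identities then give $(\nabla_\nu Q)(e,e)=0$.

Extend $e$ to a time-independent vector field $V$ with $\nabla V(x_0)=0$, and let $h=Q(V,V)$. Then $h\ge0$ for $t\le t_0$, and $h(t_0,x_0)=0$. At this point $h_t\le0$ and $\nabla h=0$. The latter holds also at a boundary point, since the normal derivative vanishes.

By Taylor's formula, $\nabla^2h(Y,Y)\ge0$ for every $Y$ pointing into $M$. The same then holds for all $Y$, because a quadratic form is even and continuous. Since $\nabla V=0$ and $Q(e,\cdot)=0$ at the point, we conclude that
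$$(\mathcal LH)(e,e)+\mathcal L\varphi=\mathcal Lh\le0 . \tag{5}$$

On the other hand, (3) and $t\le1$ give
$$\mathcal L\varphi\ge-\frac1{2t^2}+\kappa\Big((N-1-2n\kappa)|\nabla f|^2-\frac{nN}{2t}+2t|H|^2\Big).$$
Using $(x+y)^2\ge x^2+2xy$ and $w\ge n$, we also have
$$2\lambda_1^2=2\varphi^2\ge\frac1{2t^2}+\kappa\Big(\frac{2nN}t-2|\nabla f|^2\Big).$$
Combine these two inequalities with (4). Since $N-5-2n\kappa\ge3$ and $N\ge4n$,
$$\begin{aligned}\frac1\kappa\,\mathcal Lh&\ge\big(2t|H|^2-4n|H|\big)+\big(3|\nabla f|^2-3|\nabla f|\big)+\frac{6n^2}t\\&\ge-\frac{2n^2}t-1+\frac{6n^2}t>0 .\end{aligned}$$
This contradicts (5). $\blacksquare$

Since $A=nN\kappa$, dropping the gradient term gives (1) with $b$ in place of $B$.

**Proof of (b).** Here every $\kappa>0$ is admissible, and $b$ does not depend on $\kappa$. Letting $\kappa\to0$ proves (b) for $t\le1$. The statement is invariant under the scaling $(g,t)\mapsto(cg,ct)$, so it holds for all $t$. $\blacksquare$

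**Proof of (a).** It remains to show that $b\le B$. Let the maximum $b$ be attained at $(t_1,x_1)$, and put $u=\log\big(b/(t_1^{n/2}p(t_1,\cdot))\big)\ge0$. Then
$$u(x_1)=0,\qquad\nabla u(x_1)=0,\qquad\nabla^2u\le\Big(\frac1{2t_1}+A+Au\Big)g .$$
If $x_1\in\partial M$, the second equality uses the Neumann condition.

Because $\partial M$ is totally geodesic, shortest paths in $M$ are geodesics. (In normal coordinates at a boundary point, $M$ is a half-ball. So a shortest path is radial on both sides of each of its points, and it has no corners, since a corner could be cut.)

Let $U$ be the closed ball about $x_1$ of radius $r=\sqrt{t_1/(1+A)}$, and let $m=\max_Uu$. Taylor's formula along shortest paths from $x_1$ gives
$$m\le\frac{r^2}2\Big(\frac1{2t_1}+A+Am\Big)\le\frac{1+m}2 .$$
Thus $m\le1$, so $p(t_1,\cdot)\ge\frac13b\,t_1^{-n/2}$ on $U$. Therefore
$$1\ge\int_Up(t_1,\cdot)\ge\tfrac13b\,t_1^{-n/2}\,vr^n=b/B. \qquad\blacksquare$$

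*Credit.* The terms $t|\nabla f|^2$ and $\log(1/p)$ are those of Hamilton's gradient estimate. Adding a gradient term to gain $|H|^2$ is Bernstein's classical device, and related ideas give upper second-order bounds in [HZ] and [GP]. The point here is that the gradient term enters the lower barrier with the favourable sign, so it never has to be estimated.

## 3. Proof of Theorem B

We rescale time so that (2) reads $\partial_t\nabla=-J$, where $J=d^*F$. This changes only the constants in Theorem B. Then
$$\partial_tF=-dJ,\qquad dF=0 .$$
Write $q=|F|^2$. All constants, including those implied by $O(\cdot)$, depend only on $M$.

The scheme is the classical one of monotonicity followed by Schoen's point selection; see [S], [H2], [CS] and [ABT]. Reflected Gaussians are familiar from boundary problems for mean curvature flow and the Allen–Cahn equation [E], [MT]. We add the constant $1$ to such a Gaussian. This makes every error an integrable multiple of the weight, and the same weight then gives both monotonicity and the mean value inequality.

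### 3.1. The weight

**Lemma 3.** *For each $y\in M$ there is a smooth function $k(\tau,x)$ on $(0,1]\times M$ with the following properties, where $C$ is independent of $y$.*

1. *$1\le k\le C\tau^{-n/2}$, and $\partial_\nu k=0$ on $\partial M$.*
2. *$u(y)\le C\liminf_{\tau\to0}\int_Mu\,k(\tau,\cdot)$ for every continuous $u\ge0$, and $\int_Mk(\tau,\cdot)\le C$.*
3. *$(\Delta-\partial_\tau)k\le C\tau^{-4/5}k$.*
4. *$\nabla^2\log k\ge-\big(\frac1{2\tau}+C\tau^{-4/5}\big)g$.*

*Proof.* Take finitely many charts onto the ball $\{|x|<3\}$ or the half-ball $\{|x|<3,\ x_n\ge0\}$, each extending smoothly to the closure, such that the sets $\{|x|<1\}$ cover $M$. For the half-balls use rescaled Fermi coordinates, so that $g_{in}=0$ for $i<n$. Fix a radial cutoff $0\le\chi\le1$, compactly supported in $\{|x|<3\}$ and equal to $1$ on $\{|x|\le2\}$.

Choose a chart in which $|y|<1$, and let $|\cdot|_y$ be the constant norm with matrix $g_{ij}(y)$. Put $y^*=(y_1,\dots,y_{n-1},-y_n)$ and
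$$\Gamma_z=\tau^{-n/2}\exp\Big(-\frac{|x-z|_y^2}{4\tau}\Big),\qquad k=\begin{cases}1+\chi\,\Gamma_y&\text{for a ball},\\ 1+\chi\,(\Gamma_y+\Gamma_{y^*})&\text{for a half-ball}.\end{cases}$$
In the second case $k$ is even in $x_n$, so property 1 holds. Property 2 holds because the Gaussians have bounded mass, $\Gamma_y$ concentrates at $y$, and in a boundary chart at least half of its mass lies in $\{x_n\ge0\}$.

Outside $\{|x|<2\}$, the function $k\ge1$ has uniformly bounded derivatives, so properties 3 and 4 hold there.

Inside this set, let $z$ be a centre occurring in $k$ and put $\eta=|x-z|_y$. Since $|x-y|_y\le\eta$, we have $g_{ij}(x)=g_{ij}(y)+O(\eta)$. Hence $\ell=\log\Gamma_z$ satisfies
$$\nabla^2\ell=-\frac g{2\tau}+O\Big(\frac\eta\tau\Big),\qquad|\nabla\ell|^2=\frac{\eta^2}{4\tau^2}+O\Big(\frac{\eta^3}{\tau^2}\Big),\qquad\partial_\tau\ell=-\frac n{2\tau}+\frac{\eta^2}{4\tau^2}.$$
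For a positive function $a$, set
$$P(a)=a\Big(\nabla^2\log a+\frac g{2\tau}\Big)=\nabla^2a-\frac{da\otimes da}a+\frac{a\,g}{2\tau}.$$
The formulas for $\ell$ show that $|(\Delta-\partial_\tau)\Gamma_z|$ and $|P(\Gamma_z)|$ are both at most
$$C\Big(\frac\eta\tau+\frac{\eta^3}{\tau^2}\Big)\Gamma_z\le C'\tau^{-4/5}k .$$
To check the last inequality, note that the bracket is at most $2\tau^{-4/5}$ if $\eta\le\tau^{2/5}$. Otherwise $\Gamma_z\le\tau^{-n/2}\exp(-\tau^{-1/5}/4)$, and the whole left side is bounded.

Summing over $z$ gives property 3. It also gives property 4, because $P(1)\ge0$ and, by Cauchy–Schwarz, $P(a_1+a_2)\ge P(a_1)+P(a_2)$. $\blacksquare$

Fix $(t_0,y)\in(0,T)\times M$. For $0<\tau\le\min\{t_0,1\}$ put
$$Z(\tau)=\int_Mq(t_0-\tau,\cdot)\,k(\tau,\cdot).$$

### 3.2. Monotonicity

**Lemma 4.** *If $0<s\le\rho\le\min\{t_0,1\}$, then $s^2Z(s)\le CE\rho^{2-n/2}$.*

*Proof.* Let $X=\nabla\log k$, which is tangent to $\partial M$, and let $W=\iota_XF$. Then $d^*(kF)=k(J-W)$.

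On $\partial M$, both $J$ and $W$ are orthogonal to $\iota_\nu F$. Under (abs) this is trivial. Under (rel), $J_{\tan}=W_{\tan}=0$, while $\iota_\nu F$ has no normal component. So the boundary term in Green's formula
$$\int_M\langle d\alpha,\beta\rangle=\int_M\langle\alpha,d^*\beta\rangle+\int_{\partial M}\langle\alpha,\iota_\nu\beta\rangle$$
vanishes for $(\alpha,\beta)=(J,F)$ and for $(\alpha,\beta)=(J-W,kF)$. The first choice gives $\frac{d}{dt}\int q=-2\int|J|^2$, so $\int q\le E$ at all times. The second gives
$$\int k\langle dJ,F\rangle-\int k\langle dW,F\rangle=\int k|J-W|^2\ge0. \tag{6}$$

In an orthonormal frame, the Bianchi identity gives
$$dW(e_i,e_j)=(\nabla_XF)(e_i,e_j)+F(\nabla_{e_i}X,e_j)+F(e_i,\nabla_{e_j}X).$$
The matrix $S_{ij}=\langle\iota_{e_i}F,\iota_{e_j}F\rangle$ is nonnegative and has trace $2q$. By property 4,
$$\langle dW,F\rangle=\tfrac12Xq+\sum_{i,j}(\nabla^2\log k)_{ij}S_{ij}\ge\tfrac12Xq-\Big(\frac1\tau+C\tau^{-4/5}\Big)q. \tag{7}$$

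Now use (6), (7), the identity $\int k\,Xq=-\int q\,\Delta k$, and property 3:
$$\begin{aligned}Z'&=\int q\,\partial_\tau k+2\int k\langle dJ,F\rangle\\&\ge\int q\,(\partial_\tau-\Delta)k-\Big(\frac2\tau+C\tau^{-4/5}\Big)Z\ \ge\ -\Big(\frac2\tau+C'\tau^{-4/5}\Big)Z .\end{aligned}$$
Since $\tau^{-4/5}$ is integrable on $(0,1]$, it follows that $s^2Z(s)\le C\rho^2Z(\rho)$. Finally, $Z(\rho)\le CE\rho^{-n/2}$ by property 1. $\blacksquare$

### 3.3. The mean value inequality

**Lemma 5.** *If $0<s\le\min\{t_0,1\}$ and $|F|\le1/s$ on $[t_0-s,t_0]\times M$, then $q(t_0,y)\le CZ(s)$.*

*Proof.* We first show that $\partial_\nu q\le C_0q$ on $\partial M$ (compare [CG] and [P]). Let $e_a,e_b$ range over an orthonormal frame of $\partial M$.

- Under (abs), only the components $F(e_a,e_b)$ can be nonzero. The Bianchi identity gives $(\nabla_\nu F)(e_a,e_b)=(\nabla_{e_a}F)(\nu,e_b)-(\nabla_{e_b}F)(\nu,e_a)$.
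- Under (rel), only the components $F(\nu,e_b)$ can be nonzero. The condition $J(e_b)=0$ gives $(\nabla_\nu F)(\nu,e_b)=-\sum_a(\nabla_{e_a}F)(e_a,e_b)$.

In both cases the right side consists of tangential covariant derivatives in components where $F$ vanishes along $\partial M$. By the Leibniz rule, only products of $F$ with the second fundamental form remain. Hence $\partial_\nu q=2\langle\nabla_\nu F,F\rangle\le C_0q$.

Next, $\partial_tF=-(dd^*+d^*d)F$, so the Weitzenböck formula gives
$$(\partial_t-\Delta)q\le-2|\nabla F|^2+C(1+|F|)q .$$
The constant does not depend on the bundle, since $|[a,a']|\le2|a||a'|$ for matrices of any size.

Fix a smooth function $\psi$ on $M$ with $\partial_\nu\psi=-C_0$, and let $u=q\exp\psi$. Then $u$ is comparable to $q$, and $\partial_\nu u\le0$. Since $2|\langle\nabla\psi,\nabla q\rangle|\le2|\nabla F|^2+Cq$, we also have
$$(\partial_t-\Delta)u\le C(1+|F|)u .$$

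Let $Y(\tau)=\int u(t_0-\tau,\cdot)\,k(\tau,\cdot)$. The boundary conditions on $u$ and $k$ give $\int k\,\Delta u\le\int u\,\Delta k$. So for $\tau\le s$, by property 3,
$$Y'\ge\int u\,(\partial_\tau-\Delta)k-\frac Cs\,Y\ge-C\Big(\tau^{-4/5}+\frac1s\Big)Y .$$
Integrating over $(0,s]$ and using property 2 gives $u(t_0,y)\le CY(s)$. $\blacksquare$

### 3.4. Conclusion

**Proof of Theorem B.** Let $m$ be the maximum of $(t'-t+r/2)\,|F(t',x)|$ over $(t',x)\in[t-r/2,t]\times M$. We may assume $m>0$. Let it be attained at $(t_0,y)$, and put
$$\sigma=t_0-t+\frac r2,\qquad s=\frac{\sigma}{2(1+m)} .$$
On $[t_0-\sigma/2,t_0]\times M$ we have $|F|\le2m/\sigma\le1/s$. Also $s\le\sigma/2\le r/2\le\min\{t_0,1\}$. Lemma 5, followed by Lemma 4 with $\rho=r/2$, gives
$$\Big(\frac m{1+m}\Big)^2=4s^2q(t_0,y)\le C_1Er^{2-n/2}.$$

Take $\varepsilon=1/(4C_1)$. Then $m\le1$, and hence $m^2\le4C_1Er^{2-n/2}$. Since $\frac r2\sup_M|F(t)|\le m$, we obtain $\sup_M|F(t)|^2\le16C_1Er^{-n/2}$. $\blacksquare$

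**Proof of Corollary C.** Let $\varepsilon$ and $C$ be as in Theorem B. We may assume $E>0$.

(a) Take $r=\min\{t,1,(\varepsilon/E)^{2/(4-n)}\}$. Then
$$\sup_M|F(t)|^2\le E\,\max\big\{Ct^{-n/2},\ C,\ C(E/\varepsilon)^{n/(4-n)}\big\}.$$
The number $Ct^{-n/2}$ is a weighted geometric mean of $t^{-2}$ and $C^{4/(4-n)}$, so it is at most their maximum. Since $n/(4-n)\le3$, the claim follows.

(b) Take $r=\min\{t,1\}$ and $\xi=\min\{\varepsilon,C^{-2}\}$. If $E\le\xi r^{n-4}$, then $Er^{2-n/2}\le\varepsilon$, and
$$\sup_M|F(t)|^2\le CEr^{-n/2}\le\sqrt E/r^2. \qquad\blacksquare$$
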